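\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}

\title{A Pohozaev identity and strong uniqueness\\ of generalized cylindrical tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

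\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Li's theorem that a tangent flow of a closed Ricci flow modeled on
$N\times\R^d$ is strongly unique for every closed positive Einstein manifold $N$. We obtain the
same rates on the same expanding regions. An integral identity for eigenfunctions of the drift
Laplacian replaces the gauge construction and the Lyapunov--Schmidt reduction on the cylinder.
\end{abstract}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

A blow-up limit of a geometric flow is taken along a sequence of scales, and another sequence
could give another limit. Colding--Minicozzi~\cite{CM15} excluded this for round cylinders in mean
curvature flow. In Ricci flow the limits are defined only up to diffeomorphism, so one may also
ask whether a single identification works at all small scales, with a rate. This property is
called strong uniqueness.

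Round cylinders are isolated among Ricci shrinkers by work of Li--Wang~\cite{LW} and
Colding--Minicozzi~\cite{CM25}. Fang--Li~\cite{FLC} showed that they are strongly unique as tangent
flows, and Bamler--Lai~\cite{BL} reproved their uniqueness in a harmonic map heat flow gauge. Other
Einstein factors were treated by Li--Zhang~\cite{LZ} and Fang--Li~\cite{FLQ,FLR} under hypotheses
on their deformations. Y.~Li~\cite{Li} then proved strong uniqueness for every closed positive
Einstein factor. This paper gives a simpler proof of that theorem.

Let $(N^m,g_N)$, $m\ge2$, be closed and connected with $\Ric=\frac12g_N$. For $d\ge1$ and $n=m+d$,
write $(y,x)$ for a point of $\bar M:=N\times\R^d$ and set
\[
 \bar g:=g_N+g_E,\qquad \bar f:=f_N+\frac{|x|^2}4,\qquad
 f_N:=\log\frac{\operatorname{Vol}(N,g_N)}{(4\pi)^{m/2}},\qquad \Theta_N:=f_N-\frac m2 .
\]
The measure $\mathrm d\bar\mu:=(4\pi)^{-n/2}e^{-\bar f}\dd V_{\bar g}$ is the product of the
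normalized volume $\mu_N$ and the Gaussian $\mathrm d\gamma_d=(4\pi)^{-d/2}e^{-|x|^2/4}\dd x$.

Consider a Ricci flow $g(t)$, $-T\le t<0$, on a closed connected manifold $M^n$, with first singular
time $0$ and with Perelman's entropy bounded by $\boldsymbol\mu(g(-T),\tau)\ge-Y$ for $0<\tau\le T$.
A point $z_*$ of the time-zero completion~\cite{FLSt,FLC} has a \emph{terminal kernel}
$(4\pi|t|)^{-n/2}e^{-f(t)}$. It is a smooth limit, on compact negative-time intervals, of conjugate
heat kernels based at points whose times increase to $0$. If a measured tangent flow at $z_*$ is
the shrinking cylinder $\mathcal C^d_N$, then there are $\tau_i\downarrow0$ and embeddings
$\jmath_i$ into $M$ of open sets exhausting $\bar M$ such that
\begin{equation}\label{eq:tangent}
 \jmath_i^*\bigl(\tau_i^{-1}g(\tau_it),f(\tau_it)\bigr)\longrightarrow
 \Bigl(|t|g_N+g_E,\ f_N+\frac{|x|^2}{4|t|}\Bigr)
 \quad\text{in }C^\infty_{\rm loc}(\bar M\times(-\infty,0)).
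\end{equation}
The $\jmath_i$ can be taken independent of time because the time vectors converge. We use nothing
else about the completion or about tangent flows.

Put $\tilde g(s)=e^sg(-e^{-s})$ and $\tilde f(s)=f(-e^{-s})$. Let $\Xi_s$ be the flow of
$-\nabla^{\tilde g(s)}\tilde f(s)$ that equals the identity at a fixed time $s_0$. The
\emph{modified flow} is $(g_s,f_s):=\Xi_s^*(\tilde g(s),\tilde f(s))$. Its probability measure
$\mathrm d\mu:=(4\pi)^{-n/2}e^{-f_s}\dd V_{g_s}$ does not depend on $s$.

Let $p_N\in(1,2]$ be any \L ojasiewicz exponent of the finite-dimensional reduced entropy of $N$,
as in~\eqref{eq:pN}, and put $p:=\min\{3/2,p_N\}$. This is the exponent used in~\cite{Li}. For a
tensor $S$ on $\bar M$ write $[S]_k:=\sum_{j\le k}|\bar\nabla^jS|_{\bar g}$; for a pair, add the
norms of the two components.

\begin{theorem}[Strong uniqueness; {\cite[Theorem~1.1]{Li}}]\label{thm:main}
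Suppose that one measured tangent flow at $z_*$ is $\mathcal C_N^d$. Then some smooth open
embedding $\Psi:\bar M\to M$, independent of time, satisfies $\Psi^*\mu=\bar\mu$ and
$\Psi^*(g_s,f_s)\to(\bar g,\bar f)$ in $C^\infty_{\rm loc}(\bar M)$ as $s\to\infty$. Moreover, given
an integer $k\ge0$ and
\[
 0<\gamma<\frac{p-1}{2-p},\qquad 0<c<2\gamma,
\]
there is $\bar s$ such that this embedding satisfies, for all $s\ge\bar s$,
\begin{equation}\label{eq:main}
 [\Psi^*g_s-\bar g]_k+[\Psi^*f_s-\bar f]_k\le e^{\bar f/2}(1+s)^{-\gamma}
 \quad\text{on }\{\bar f\le c\log s\}.
\end{equation}
\end{theorem}

In particular \eqref{eq:main} holds on $\{\bar f\le c\log j\}$ whenever $s\ge j\ge\bar s$, which is
the estimate of~\cite{Li} with constant $1$. As there, $\bar s$ may depend on the flow. We do not
discuss the variants for quotients and ancient flows that are also proved in~\cite{Li}.

The proof in~\cite{Li} writes the flow as a perturbation of the cylinder in a weighted
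divergence-free gauge. It uses a second-order reduction from~\cite{FLR}, an inverse of the gauge
operator, quantitative comparisons of flows and heat kernels over time blocks, and estimates for
the motion of the gauge. Three observations allow us to omit all of these.

First, near the cylinder the drift Laplacian has $d$ eigenfunctions $u$ close to the Euclidean
coordinates. The potential minus a constant, denoted $\varphi$, is almost an eigenfunction too.
Testing the equations for $u^2$ and $|\nabla u|^2$ against $1$ and $\varphi$ shows that
\[
 \int(\varphi+\kappa)\,|\nabla^2u|^2\dd\mu,\qquad\text{with a constant $\kappa$ close to $1$,}
\]
is controlled by the soliton defect. This integral is coercive, so $\nabla^2u$ is essentially bounded
by the square root of the defect. The eigenfunctions then give an almost product chart directly.

Second, the entropy is estimated by averaging in that chart over the Euclidean factor. The
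average is an almost critical pair on the closed manifold $N$, where the classical
\L ojasiewicz--Simon inequality applies. The trapezoid rule compares the two entropies up to a
cubic error.

Third, away from a compact set these arguments need only a curvature bound. Qualitative
propagation by pseudolocality therefore suffices, and a barrier argument gives the decay of the
entropy. Charts at different times never have to be compared.

Several of the ideas have earlier sources. The link between the eigenvalue $1/2$ and splitting
comes from Cheng--Zhou~\cite{CZ17} and Colding--Minicozzi~\cite{CM23,CM25}, who use such
eigenfunctions to propagate almost splitting. Our identity is modeled on the Pohozaev identity of
Giga--Kohn~\cite{GK}. It is an intrinsic counterpart of the radial obstruction of
Fang--Li~\cite{FLR}, and its sign comes from the same property of Hermite polynomials. Alternating
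extension and improvement goes back to Colding--Ilmanen--Minicozzi~\cite{CIM}. The compactness
step in Lemma~\ref{lem:propagation} and the integration of the modified flow on fixed sets follow
\cite{FLC,LYZ,Li}. The results we quote in the proof are general ones, none specific to cylinders,
and are stated where they are used.

Section~\ref{sec:potential} collects identities and estimates for the potential.
Section~\ref{sec:stationary} proves the entropy inequality on one time slice.
Section~\ref{sec:continuation} derives the decay of the entropy, and Section~\ref{sec:embedding}
constructs $\Psi$. Appendix~\ref{sec:compact} treats the compact factor.

\section{Weighted identities and the terminal potential}\label{sec:potential}

\subsection{Variational formulas}
For a metric--potential pair $X=(g,f)$ on an $n$-manifold, with scalar curvature $\mathrm R$, put
$\mathrm d\mu_X=(4\pi)^{-n/2}e^{-f}\dd V_g$ and
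\begin{gather*}
 \Phi:=\tfrac12g-\Ric-\nabla^2f,\qquad w:=2\Delta f-|\nabla f|^2+\mathrm R+f-n,\\
 \V(X):=\int\mathrm d\mu_X,\qquad \W(X):=\int(\mathrm R+|\nabla f|^2+f-n)\dd\mu_X .
\end{gather*}
Write $\Div_f=e^f\Div e^{-f}$, $\Delta_f=\Delta-\nabla_{\nabla f}$, and
$(\mathcal L_fh)_{ij}=\Delta_fh_{ij}+2R_{ikjl}h^{kl}$. The contracted Bianchi identity and the
trace of $\Phi$ give
\begin{equation}\label{eq:w}
 \mathrm dw=-2\Div_f\Phi,\qquad w=\Delta_ff+f-\tfrac n2-\Tr\Phi .
\end{equation}
For a variation $H=(h,\xi)$ of $(g,f)$ one has \cite[Sections~1 and~3]{Per}
\begin{equation}\label{eq:variation}
 \mathrm D\V_X[H]=\int(\tfrac12\Tr_gh-\xi)\dd\mu_X,\quad
 \mathrm D\W_X[H]=\int\bigl(\langle\Phi,h\rangle+(w-1)(\tfrac12\Tr_gh-\xi)\bigr)\dd\mu_X .
\end{equation}
If $\Delta_fu=-\lambda u$, then commuting derivatives and substituting
$\Ric+\nabla^2f=\frac12g-\Phi$ gives
\begin{align}
 \tfrac12\Delta_fu^2&=|\nabla u|^2-\lambda u^2,\label{eq:u2}\\
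 \tfrac12\Delta_f|\nabla u|^2&=|\nabla^2u|^2-(\lambda-\tfrac12)|\nabla u|^2
      -\Phi(\nabla u,\nabla u),\label{eq:bochner}\\
 \mathcal L_f\nabla^2u&=(1-\lambda)\nabla^2u+\Phi*\nabla^2u+\nabla\Phi*\nabla u,\label{eq:hessian}
\end{align}
where $*$ denotes a universal contraction.

A \emph{product pair} on $\bar M$ has the form $(g'+g_E,f'+|x|^2/4)$, where $(g',f')$ is a pair on
$N$. Its quantities $\Phi,w,\V,\W$ equal those of $(g',f')$, computed in dimension $m$. For
$(\bar g,\bar f)$ we have $\Phi=0$ and $w=\W=\Theta_N$.

\subsection{Global estimates}
From now on $s$ is large. Constants may depend on the flow, but not on $s$ or on the index of a
sequence. Put $E(s):=\Theta_N-\W(g_s,f_s)$ and $\D(s):=\|\Phi\|_{L^2(\mu)}$. The flow equations and
Perelman's monotonicity formula read
\begin{equation}\label{eq:flow}
 \partial_sg_s=2\Phi,\qquad \partial_sf_s=\Tr\Phi,\qquad E'=-2\D^2 .
\end{equation}
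We use the following facts about $(g,f)=(g_s,f_s)$. The last three are known for conjugate heat
kernels and pass to the terminal kernel by smooth convergence on the compact manifold $M$.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} $\mathrm R\ge-C$, and a ball of radius $r\le1$ on which $|\Rm|\le r^{-2}$ has volume
at least $r^n/C$ \cite[Section~4]{Per}.
\item\label{G2} For some point $o_s\in M$, one has $f\ge\frac19\operatorname{dist}(o_s,\cdot)^2-C$.
This is Bamler's Gaussian bound \cite[Theorem~7.2]{Bam}, since the pointed Nash entropies are at
least $-Y$.
\item\label{G3} For every smooth function $v$ \cite[Theorem~1.10]{HN},
\[
 \int v^2\dd\mu-\Bigl(\int v\dd\mu\Bigr)^2\le2\int|\nabla v|^2\dd\mu,\qquad
 \int v^2\log\frac{v^2}{\int v^2\dd\mu}\dd\mu\le4\int|\nabla v|^2\dd\mu .
\]
\item\label{G4} $w\le0$ \cite[Corollary~9.3]{Per}.
\end{enumerate}

Let $(g^s(t),f^s(t)):=\Xi_s^*(e^sg(e^{-s}t),f(e^{-s}t))$ be the rescaled Ricci flow that equals
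$(g_s,f_s)$ at $t=-1$. With $\tau=|t|$, its potential solves
$\partial_tf=-\Delta f+|\nabla f|^2-\mathrm R+n/(2\tau)$, and \ref{G4} says that
$\tau(2\Delta f-|\nabla f|^2+\mathrm R)+f-n\le0$. Combining these gives
\begin{equation}\label{eq:harnack}
 \partial_t(\sqrt\tau f)\ge-\tfrac12\sqrt\tau\,\mathrm R,\qquad
 (\partial_t-\Delta)(\tau f)\ge-\tfrac n2 .
\end{equation}

By \emph{charts} we mean a sequence of embeddings into $M$ of open sets exhausting $\bar M$.
Convergence in charts means $C^\infty_{\rm loc}$ convergence of the pullbacks. With
$\sigma_i:=-\log\tau_i$ and $\iota_i:=\Xi_{\sigma_i}^{-1}\circ\jmath_i$, hypothesis
\eqref{eq:tangent} gives
\begin{equation}\label{eq:iota}
 \iota_i^*(g_{\sigma_i},f_{\sigma_i})\longrightarrow(\bar g,\bar f).
\end{equation}
Whenever $(g_{s_i},f_{s_i})\to(\bar g,\bar f)$ in some charts, the following hold.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
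\item\label{T1} For fixed $B$, the sublevel $\{f_{s_i}\le B\}$ eventually lies in the image of a
fixed compact set. Indeed, sublevels have bounded diameter by \ref{G2}.
\item\label{T2} If functions $v_i$ are bounded in $L^2(\mu)$ and converge locally uniformly in the
charts to $v$, then $\int v_i\dd\mu\to\int v\dd\bar\mu$. This follows from Cauchy--Schwarz, because
$\mu$ and $\bar\mu$ both have mass one.
\end{enumerate}

\begin{lemma}\label{lem:moment}
We have $\int e^{f_s/2}\dd\mu\le C$, and $E(s)$ decreases to $0$.
\end{lemma}
\begin{proof}
Since $\int(2\Delta f-|\nabla f|^2)e^{-f/2}\dd V=0$, \ref{G1} and \ref{G4} give
$\int(f-C_1)e^{f/2}\dd\mu\le0$ for some $C_1$. The function $t\mapsto(C_1+1-t)e^{t/2}$ is bounded
above, and the first claim follows. Together with \ref{G2}, it bounds $f_s$ in every $L^q(\mu)$.

By \ref{G4}, $\W=\int w\dd\mu\le0$, so $\int^\infty\D^2<\infty$. Choose
$s_i\in[\sigma_i,\sigma_i+1]$ with $\D(s_i)\to0$. By \eqref{eq:tangent}, these slices converge to
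$(\bar g,\bar f)$ in suitable charts. Now \eqref{eq:w} and \ref{T2} give
\[
 \W(g_{s_i},f_{s_i})=\int\bigl(f_{s_i}-\tfrac n2-\Tr\Phi\bigr)\dd\mu
 \longrightarrow\int\bigl(\bar f-\tfrac n2\bigr)\dd\bar\mu=\Theta_N.\qedhere
\]
\end{proof}

\subsection{Estimates at regular points}
\begin{definition}
Put $K_0:=2\max|\Rm_{g_N}|+1$. A point $z\in M$ is \emph{regular at time $s$} if the flow $g^s(t)$
has $|\Rm|\le K_0$ on $B_{g_s}(z,1)\times[-2,-\frac12]$. A set is regular if all its points are.
\end{definition}

Fix $C_0$ such that $F:=f_s+C_0\ge1$ for all large $s$. Balls below are taken with respect to $g_s$.

\begin{lemma}\label{lem:regular}
There are $r_0\in(0,\frac14)$ and constants $C_k$ with the following property. If $z$ is regular at
time $s$, then on $B(z,r_0)$ the injectivity radius exceeds $r_0$, and
\[
 |\nabla^k\Rm|\le C_k,\qquad |\nabla^{k+1}f_s|\le C_kF(z)^{k+1}\qquad(k\ge0).
\]
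\end{lemma}
\begin{proof}
Shi's estimates~\cite{Shi} bound all derivatives of the curvature on
$B(z,\frac34)\times[-1,-\frac12]$, and \ref{G1} bounds the injectivity radius from below. The kernel
$\rho=(4\pi|t|)^{-n/2}e^{-f^s(t)}$ is bounded by \ref{G2}. Under these curvature bounds, a solution
$0<\rho\le A$ of the conjugate heat equation satisfies $|\nabla\log\rho|\le C(1+\log(A/\rho))$ on
$B(z,\frac12)$ at $t=-1$ \cite[Theorem~10]{EKNT}. Thus $|\nabla\log F|\le C$ there, and hence
$|\nabla f_s|\le CF(z)$.

Let $z'\in B(z,r_0)$ and $r=r_0/F(z)$. Then $f_s\ge f_s(z')-C$ on $B(z',r)$. By the first inequality
in \eqref{eq:harnack} and the lower bound for $f_s$, we also have $f^s(t)\ge f_s(z')-C$ on
$B(z',r)\times[-1,-1+r^2]$. So $\rho\le C\rho(z',-1)$ on this set. Interior parabolic estimates give
$|\nabla^k\rho|\le C_kr^{-k}\rho$ at $(z',-1)$, and it remains to differentiate $\log\rho$.
\end{proof}

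Let $z$ be regular and $0<r\le r_0/F(z)$, so that $f=f_s$ has bounded oscillation on $B(z,r)$. For any
tensor $S$, any $q\ge1$ and any integers $l>k\ge0$,
\begin{equation}\label{eq:interpolation}
 |\nabla^kS|(z)\le C_l\,r^{-k-n/q}e^{f(z)/q}\|S\|_{L^q(B(z,r),\mu)}
   +C_l\,r^{l-k}\sup_{B(z,r)}\sum_{j\le l}|\nabla^jS| .
\end{equation}
To see this, expand $S$ to order $l-1$ in normal coordinates and use the equivalence of norms on
polynomials of degree less than $l$.

\begin{lemma}\label{lem:velocity}
For $k\ge0$ and $0<\theta<1$, one has $|\nabla^k\Phi|\le C_{k,\theta}\,e^{f_s/2}\D(s)^\theta$ at every
point that is regular at time $s$.
\end{lemma}
\begin{proof}
Let $z$ be such a point, and put $F=F(z)$ and $a=e^{f_s(z)/2}\D(s)$. We may assume $a>0$.
Lemma~\ref{lem:regular} gives $|\nabla^j\Phi|\le C_jF^{j+2}$ on $B(z,r_0)$. We claim that
$|\nabla^k\Phi|(z)\le CF^{k+n+2}a^\theta$. This is clear if $a\ge1$. If $a<1$, apply
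\eqref{eq:interpolation} with $q=2$ and $r=r_0a^\epsilon/F$, where $\epsilon(k+n/2)=1-\theta$ and
$\epsilon(l-k)\ge\theta$. Finally, $F^{k+n+2}e^{\theta f_s(z)/2}\le Ce^{f_s(z)/2}$.
\end{proof}

\section{A {\L}ojasiewicz--Simon inequality on one time slice}\label{sec:stationary}

\begin{theorem}[Entropy and comparison]\label{thm:slice}
Let $s_i\to\infty$ and $0<\delta_i\to0$, and put $\ell_i:=\log(1/\delta_i)$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(g_{s_i},f_{s_i})\to(\bar g,\bar f)$ in some charts;
\item $\D(s_i)\le\delta_i$;
\item $\{f_{s_i}\le5\ell_i\}$ is regular at time $s_i$.
\end{enumerate}
Then the following hold along a subsequence.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $p'<p$, we have $E(s_i)\le\delta_i^{p'}$ for all large $i$.
\item For any points $z_i\in\{f_{s_i}\le\ell_i/2\}$, there are charts in which $g_{s_i}\to\bar g$ and
$z_i$ lies in the image of $N\times\{0\}$.
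\end{enumerate}
\end{theorem}

The proof occupies this section. We drop the index $i$ and write $(g,f)=(g_{s_i},f_{s_i})$. The
notation $A\lesssim B$ means that, for every $\epsilon>0$, one has $A\le\delta^{-\epsilon}B$ for all
large $i$, uniformly in the point if $A$ and $B$ are functions. For example, $\ell^C\lesssim1$ and
$e^{C\sqrt\ell}\lesssim1$. We write $A=O_*(B)$ if $|A|\lesssim B$.

\subsection{Localization}
Put $\Omega:=\{f\le5\ell\}$ and $\Omega':=\{f\le4\ell\}$. By Lemma~\ref{lem:moment},
\begin{equation}\label{eq:tail}
 \mu(M\setminus\Omega')\le C\delta^2 .
\end{equation}

\begin{definition}
A sequence of tensors $S$ is \emph{tame} if $\sup_\Omega|\nabla^kS|\lesssim1$ for every $k\ge0$. For
$q\in\{2,4\}$, it is \emph{$q$-small} if it is tame and $\int_\Omega|S|^q\dd\mu\lesssim\delta^2$.
\end{definition}

By Lemma~\ref{lem:regular}, $f$, $w$ and $\Phi$ are tame, so $\Phi$ is $2$-small. Every $2$-small
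tensor is $4$-small, and multiplication by a tame tensor preserves $q$-smallness. A tame tensor that
vanishes on $\Omega'$ is $2$-small by \eqref{eq:tail}.

Let $0\le\chi\le1$ be a fixed smooth function of $f/\ell$, equal to one on $\Omega'$ and supported in
$\{f<5\ell\}$. It is tame. Inserting it and using \eqref{eq:tail}, we see that tame tensors may be
integrated by parts over $\Omega$ with an error $O_*(\delta^2)$.

\begin{lemma}\label{lem:small}
If $S$ is $q$-small, then every $\nabla^kS$ is $q$-small, and
$|\nabla^kS|\lesssim\delta^{2/q}e^{f/q}$ on $\Omega$. If $S$ is a tame function and $\nabla S$ is
$q$-small, then $S-\int_\Omega S\dd\mu$ is $q$-small.
\end{lemma}
\begin{proof}
On $\Omega\setminus\Omega'$, both bounds for $\nabla^kS$ follow from tameness and \eqref{eq:tail}. For
$z\in\Omega'$, take $r=\delta^\epsilon$ with $\epsilon>0$ fixed, so that $B(z,r)\subset\Omega$. With
$l$ large, \eqref{eq:interpolation} gives
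\[
 |\nabla^kS|^q(z)\le C\delta^{-\epsilon(kq+n)}e^{f(z)}\int_{B(z,r)}|S|^q\dd\mu+\delta^2 .
\]
Since $\epsilon$ is arbitrary and $f\ge-C$, this proves the pointwise bound. Integrating against
$\mathrm d\mu(z)$ and using Fubini's theorem proves the integral bound.

For the last claim put $v=\chi S-\int\chi S\dd\mu$. Then $\int_M|\nabla v|^q\dd\mu\lesssim\delta^2$,
and it suffices to show that $\int|v|^q\dd\mu\le C\int|\nabla v|^q\dd\mu$. For $q=2$ this is the
Poincar\'e inequality in \ref{G3}. For $q=4$, apply that inequality to $v^2$ and to $v$:
\[
 \int v^4\dd\mu\le\Bigl(2\int|\nabla v|^2\dd\mu\Bigr)^2+8\int v^2|\nabla v|^2\dd\mu
 \le\frac12\int v^4\dd\mu+36\int|\nabla v|^4\dd\mu.\qedhere
\]
\end{proof}

Put $w_0:=\int_\Omega w\dd\mu$ and $\varphi:=f-\frac n2-w_0$. By \eqref{eq:w} and
Lemma~\ref{lem:small},
\begin{equation}\label{eq:phi}
 w-w_0\quad\text{and}\quad\Delta_f\varphi+\varphi=w-w_0+\Tr\Phi\quad\text{are $2$-small.}
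\end{equation}
Since $w\to\Theta_N$ in the charts, it follows that $w_0\to\Theta_N$ and
$\varphi\to\bar\varphi:=(|x|^2-2d)/4$.

\subsection{Eigenfunctions and the Pohozaev identity}
On the cylinder, $\Delta_{\bar f}$ and $\mathcal L_{\bar f}$ are each the sum of a self-adjoint
elliptic operator on a bundle over $N$ and the Ornstein--Uhlenbeck operator
$\Delta_x-\frac12x\cdot\partial_x$. Expand a smooth $L^2(\bar\mu)$ eigentensor in an orthonormal
eigenbasis $\{\eta_\nu\}$ of the first operator:
\begin{equation}\label{eq:separation}
 \sum_\nu P_\nu(x)\,\eta_\nu(y).
\end{equation}
Each nonzero $P_\nu$ is an $L^2(\gamma_d)$ eigenfunction of the second operator. It is therefore a
Hermite polynomial of some degree $j$, with eigenvalue $-j/2$. For such a polynomial $P$,
integration by parts gives
\begin{equation}\label{eq:hermite}
 \int\bar\varphi P^2\dd\gamma_d=\int P\,(x\cdot\partial_xP)\dd\gamma_d=j\int P^2\dd\gamma_d\ge0,
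\end{equation}
because $x\cdot\partial_xP-jP$ has lower degree and so is orthogonal to $P$.

\begin{lemma}\label{lem:eigenfunctions}
After passing to a subsequence and rotating the charts, there are tame functions $u_1,\dots,u_d$ on
$M$, bounded in $L^q(\mu)$ for every $q<\infty$, such that
\[
 \Delta_fu_a=-\lambda_au_a,\qquad\int u_au_b\dd\mu=2I_{ab},\qquad\lambda_a\to\tfrac12,\qquad
 u_a\to x_a\ \text{in the charts}.
\]
Here $I$ is the identity matrix.
\end{lemma}
\begin{proof}
Take the first $d$ nonconstant eigenfunctions, normalized as stated. The Poincar\'e inequality gives
$\lambda_a\ge\frac12$. The min--max principle, applied to cutoffs of $1,x_1,\dots,x_d$, gives
$\limsup\lambda_a\le\frac12$. By Gross's theorem~\cite{Gro}, the logarithmic Sobolev inequality in
\ref{G3} makes $e^{t\Delta_f}$ a contraction from $L^2(\mu)$ to $L^q(\mu)$ for $q=1+e^t$. Hence
$\|u_a\|_{L^q(\mu)}\le C_q$.

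For $z\in\Omega$, Lemma~\ref{lem:regular} and interior elliptic estimates on $B(z,r_0/F(z))$ give
\[
 |\nabla^ku_a|(z)\le C\ell^{k+n}e^{f(z)/q}\|u_a\|_{L^q(\mu)}\le C_{k,q}\,\ell^{k+n}\delta^{-5/q}.
\]
As $q$ is arbitrary, $u_a$ is tame. By elliptic estimates and \ref{T2}, a subsequence converges in the
charts to orthogonal solutions of $\Delta_{\bar f}u=-u/2$ with $\int u^2\dd\bar\mu=2$. Lichnerowicz's
bound gives $\lambda_1(N)\ge\frac m{2(m-1)}>\frac12$, so \eqref{eq:separation} shows that these limits
are linear in $x$.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:pohozaev}
We have $\int_\Omega|\nabla^2u_a|^2\dd\mu+|\lambda_a-\frac12|\lesssim\delta$.
\end{proposition}
\begin{proof}
Write $u=u_a$, $\lambda=\lambda_a$ and $Z=\nabla^2u$. In this proof $\int$ stands for
$\int_\Omega\mathrm d\mu$ unless a measure is shown, and $\approx$ means equality up to $O_*(\delta)$.
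By \eqref{eq:tail} and the $L^4$ bounds, $\int u_au_b\approx2I_{ab}$. By \eqref{eq:phi}, every tame
function $v$ satisfies
\[
 \int\Delta_fv\approx0,\qquad\int\varphi\,\Delta_fv\approx-\int\varphi v,\qquad
 \int|v||\Phi|\approx0 .
\]
Testing \eqref{eq:u2} and \eqref{eq:bochner} against $1$ gives
\begin{equation}\label{eq:test-one}
 \int|\nabla u|^2\approx2\lambda,\qquad\int|Z|^2\approx2\lambda(\lambda-\tfrac12).
\end{equation}
Testing them against $\varphi$ gives
\[
 \int\varphi|\nabla u|^2\approx(\lambda-\tfrac12)\int\varphi u^2,\qquad
 \int\varphi|Z|^2\approx(\lambda-1)\int\varphi|\nabla u|^2 .
\]
Eliminating $\lambda-\frac12$, we obtain the identity
\begin{equation}\label{eq:pohozaev}
 \int(\varphi+\kappa)|Z|^2\approx0,\qquad\kappa:=\frac{1-\lambda}{2\lambda}\int\varphi u^2 .
\end{equation}
By \ref{T2} and \eqref{eq:hermite}, $\int\varphi u^2\to\int\bar\varphi x_a^2\dd\gamma_d=2$. Thus
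$\kappa\to1$.

Suppose that $\int|Z|^2\ge\delta^{1-\epsilon}$ along a subsequence, for some $\epsilon>0$, and put
$\hat Z=Z/(\int|Z|^2)^{1/2}$. Then \eqref{eq:pohozaev} gives $\int\varphi|\hat Z|^2\to-1$. By
\eqref{eq:hessian} and Lemma~\ref{lem:small}, the tensor $\mathcal L_fZ-(1-\lambda)Z$ is $2$-small, so
$\mathcal L_f\hat Z-(1-\lambda)\hat Z\to0$ in the charts. By elliptic estimates, a subsequence of
$\hat Z$ converges in the charts to a tensor $Z_\infty\in L^2(\bar\mu)$ with
$\mathcal L_{\bar f}Z_\infty=\frac12Z_\infty$.

By \ref{T1}, $\varphi\ge0$ outside the image of a fixed compact set. Fatou's lemma therefore gives
\[
 \int_{\bar M}\bar\varphi|Z_\infty|^2\dd\bar\mu\le\liminf\int\varphi|\hat Z|^2=-1 .
\]
But by \eqref{eq:separation} and \eqref{eq:hermite}, the left side equals
$\sum_\nu\int\bar\varphi P_\nu^2\dd\gamma_d\ge0$. This contradiction proves $\int|Z|^2\lesssim\delta$.
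The bound for $\lambda$ follows from \eqref{eq:test-one}.
\end{proof}

\begin{lemma}\label{lem:L4}
Put $G_{ab}:=\langle\nabla u_a,\nabla u_b\rangle$. Then $\nabla^2u_a$ and $G_{ab}-I_{ab}$ are
$4$-small.
\end{lemma}
\begin{proof}
Let $S=\chi\nabla^2u_a$ and $v=|S|^2$. The tensor $Q=\mathcal L_fS-(1-\lambda_a)S$ is supported in
$\Omega$ and is $2$-small, hence $4$-small. Pair it with $vS$ and integrate by parts. Since
$|\Rm|\le K_0$ on $\Omega$, Young's inequality gives
\[
 \int|\nabla v|^2\dd\mu\le C\int v^2\dd\mu+C\int|Q|^4\dd\mu .
\]
If $\int v^2\dd\mu>\int|Q|^4\dd\mu$, then \ref{G3} shows that $\hat v=v/\|v\|_{L^2(\mu)}$ satisfies
$\int\hat v^2\log\hat v\dd\mu\le C$. Jensen's inequality for the probability measure
$\hat v^2\dd\mu$ then yields
\[
 \int\hat v\dd\mu\ge\exp\Bigl(-\int\hat v^2\log\hat v\dd\mu\Bigr)\ge e^{-C}.
\]
So in all cases $\int v^2\dd\mu\le\int|Q|^4\dd\mu+C(\int v\dd\mu)^2\lesssim\delta^2$, by
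Proposition~\ref{prop:pohozaev}. Thus $\nabla^2u_a$ is $4$-small, and so is $\nabla G_{ab}$. Finally,
\[
 \int_\Omega G_{ab}\dd\mu=\lambda_a\int_\Omega u_au_b\dd\mu+O_*(\delta^2)=I_{ab}+O_*(\delta),
\]
and the last claim of Lemma~\ref{lem:small} applies.
\end{proof}

\subsection{The comparison chart}
Write $N_r:=N\times B_r(0)$, and put
\[
 L:=\sqrt{6\ell},\qquad\omega(x):=\delta^{1/2}e^{\min\{|x|,L\}^2/16}\le\delta^{1/8}.
\]
We will use the Gaussian integrals
\begin{equation}\label{eq:gaussian}
 \int(1+|x|^2)\,\omega^j\dd\gamma_d\le C\delta^{j/2}\quad(1\le j\le3),\qquad
 \int_{|x|\ge L-2}(1+|x|^2)\dd\gamma_d\lesssim\delta^{3/2}.
\end{equation}

\begin{proposition}\label{prop:chart}
There are an embedding $\psi:\overline N_L\to\Omega$ and a product pair
$X_0=(g_0+g_E,f_0+|x|^2/4)$, with $(g_0,f_0)\to(g_N,f_N)$ smoothly, such that
\begin{equation}\label{eq:chart}
 [\psi^*(g,f)-X_0]_k\lesssim\omega\quad\text{for every }k,\qquad
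 \mu\bigl(M\setminus\psi(N_{L-1})\bigr)\lesssim\delta^{3/2}.
\end{equation}
\end{proposition}
\begin{proof}
On $U=\{f<7\ell/4\}$, Lemmas~\ref{lem:small} and~\ref{lem:L4} give $|G-I|\lesssim\delta^{1/16}$. So $G$
has an inverse $(G^{ab})$ there. The vector fields $V_a:=\sum_bG^{ab}\nabla u_b$ satisfy
$V_au_b=I_{ab}$ and $V_af=\sum_bG^{ab}(\Delta u_b+\lambda_bu_b)$. Let $\mathrm L$ denote the Lie
derivative. By the same lemmas and Proposition~\ref{prop:pohozaev},
\begin{equation}\label{eq:errors}
 |\nabla^kA|\lesssim\delta^{1/2}e^{f/4}\ \text{ on }U\quad\text{for }
 A\in\bigl\{\mathrm L_{V_a}g,\ G^{ab}-I_{ab},\ V_af-\tfrac12u_a\bigr\}\text{ and all }k.
\end{equation}

Put $u=(u_1,\dots,u_d)$. Since $u\to x$ in the charts, the implicit function theorem gives an
embedding $\psi_0:N\to u^{-1}(0)$ with $(g_0,f_0):=\psi_0^*(g,f)\to(g_N,f_N)$. For $|x|\le L$, define
$t\mapsto\psi(y,tx)$ to be the integral curve of $\sum x_aV_a$ starting at $\psi_0(y)$. Along this curve
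$u=tx$, and
\begin{equation}\label{eq:f-curve}
 \frac{\mathrm d}{\mathrm dt}\Bigl(f-\frac{|u|^2}4\Bigr)=\sum_ax_a\Bigl(V_af-\frac{u_a}2\Bigr).
\end{equation}
The right side is $O_*(\delta^{1/16})$ in $U$. Thus $f\le3\ell/2+C$ along the curve for $t\le1$, and
the curve cannot leave $U$. So $\psi$ is defined on $\overline N_L$, and $f\circ\psi-\bar f\to0$
uniformly. It is an embedding, because $u\circ\psi=x$ and each $\psi(\cdot,x)$ is $\psi_0$ followed by
a flow map.

The map $\psi$ sends $x\cdot\partial_x$ to $W=\sum u_aV_a$, and
\[
 \mathrm L_W\Bigl(g-\sum_a\mathrm du_a^2\Bigr)
 =\sum_au_a\mathrm L_{V_a}g+2\sum_{a,b}(G^{ab}-I_{ab})\,\mathrm du_a\,\mathrm du_b .
\]
Put $\psi_t(y,x)=\psi(y,tx)$. Integrating the $t$-derivative of $\psi_t^*(g-\sum\mathrm du_a^2)$ gives
\begin{equation}\label{eq:g-curve}
 h:=\psi^*g-g_0-g_E=\int_0^1\Bigl(\sum_ax_a\,\psi_t^*\mathrm L_{V_a}g
   +2t\sum_{a,b}\psi_t^*(G^{ab}-I_{ab})\,\mathrm dx_a\,\mathrm dx_b\Bigr)\dd t .
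\end{equation}
We prove $[h]_k\lesssim\omega$ by induction on $k$. If $k=0$, or if $[h]_{k-1}\le\frac14$, then every
function or $2$-tensor $A$ satisfies
\[
 [\psi^*A]_k\le C_k(1+[h]_k)\sum_{j\le k}|\nabla^jA|\circ\psi,
\]
since $\bar\nabla^kh$ enters at most linearly when one changes metrics and connections. For $t\le1$,
pullback by $(y,x)\mapsto(y,tx)$ commutes with $\bar\nabla$ and does not increase norms. Hence
\eqref{eq:errors} and \eqref{eq:g-curve} give $[h]_k\lesssim(1+\sup[h]_k)\,\omega$. The supremum is
finite and $\omega\le\delta^{1/8}$, so it can be absorbed. Integrating \eqref{eq:f-curve} now gives the
same bounds for the potential.

For the mass, choose a function $v$ on $M$ that vanishes on $\psi(N_{L-2})$, equals one outside
$\psi(N_{L-1})$, and has $|\nabla v|\le C$. It vanishes on a set of measure at least $\frac12$, so
$(\int v\dd\mu)^2\le\frac12\int v^2\dd\mu$. By \ref{G3} and \eqref{eq:gaussian},
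$\int v^2\dd\mu\le4\int|\nabla v|^2\dd\mu\lesssim\delta^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}\textup{(b)}]
By \ref{G2}, the set $\{f\le\ell/2\}$ lies within distance $\sqrt{9\ell/2}+C$ of $\psi(N\times\{0\})$.
A curve from $\psi(N\times\{0\})$ that leaves $\psi(N_{\sqrt{5\ell}})$ has length at least
$(1-o(1))\sqrt{5\ell}$. So $\{f\le\ell/2\}\subset\psi(N_{\sqrt{5\ell}})$. Since
$L-\sqrt{5\ell}\to\infty$, Euclidean translates of $\psi$ are the required charts.
\end{proof}

\subsection{Entropy comparison by averaging}
\begin{proof}[Proof of Theorem~\ref{thm:slice}\textup{(a)}]
Put $\F:=\W+(1-w_0)(\V-1)$. By \eqref{eq:variation},
\begin{equation}\label{eq:DF}
 \mathrm D\F_X[(h,\xi)]=\int\bigl(\langle\Phi,h\rangle+(w-w_0)(\tfrac12\Tr h-\xi)\bigr)\dd\mu_X .
\end{equation}
All pairs below are uniformly $C^2$-close to $(\bar g,\bar f)$, and all variations have bounded
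derivatives. Gaussian decay therefore justifies \eqref{eq:DF} and differentiation under the integral.

\emph{Step 1: extension.} Let $\zeta(x)$ be a cutoff with uniformly bounded derivatives, equal to one
on $B_{L-1}$ and supported in $B_L$. Define a pair on $\bar M$ by
\[
 X:=X_0+(h,\xi),\qquad(h,\xi):=\zeta\,\bigl(\psi^*(g,f)-X_0\bigr).
\]
On $N_{L-1}$ it equals $\psi^*(g,f)$. Everywhere, $\Phi(X)$, $w(X)$ and its entropy integrand are
bounded by $C(1+|x|^2)$. On $M$, the entropy integrand is at least $-C$ by \ref{G1} and \ref{G2}. Thus
\eqref{eq:gaussian} and \eqref{eq:chart} give
\begin{equation}\label{eq:extension}
 \V(X)=1+O_*(\delta^{3/2}),\qquad\W(g,f)\ge\F(X)-O_*(\delta^{3/2}).
\end{equation}
Since $\Phi$ and $w-w_0$ are $2$-small on $M$, every variation $H$ also satisfies
\begin{equation}\label{eq:almost-critical}
 |\mathrm D\F_X[H]|\lesssim\delta\|H\|_{L^2(\bar\mu)}+\int_{|x|\ge L-1}(1+|x|^2)|H|\dd\bar\mu,
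\end{equation}
uniformly in $H$.

\emph{Step 2: averaging.} Define a product pair $X'$ and a variation $J$ by
\[
 X':=X_0+\Bigl(\int h|_{TN}\dd\gamma_d,\ \int\Bigl(\xi-\frac12\sum_ah(\partial_a,\partial_a)\Bigr)
      \dd\gamma_d\Bigr),\qquad J:=X-X'.
\]
Then $[X'-X_0]_k\lesssim\delta^{1/2}$ and $[J]_k\lesssim\omega$. At any product pair, $\Phi$ has only
components along $N$, and $\Phi$ and $w$ are independent of $x$. The averages were chosen so that, for
the variation $J$ at such a pair, both the $TN$ block and the density variation have zero
$\gamma_d$-mean at each $y\in N$. Hence
\begin{equation}\label{eq:orthogonal}
 \mathrm D\F[J]=\mathrm D\V[J]=0\quad\text{at every product pair.}
\end{equation}
Put $X(t)=X'+tJ$ for $0\le t\le1$. The quantities $\Phi$, $w$, $\mathrm d\mu_{X(t)}/\mathrm d\bar\mu$
and the entropy integrand are smooth functions of the $2$-jet of $X(t)-(\bar g,\bar f)$, and are
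polynomials of degree at most two in $x$. For $1\le j\le3$, their $j$th derivatives in $t$ are therefore
\begin{equation}\label{eq:t-derivatives}
 O_*\bigl((1+|x|^2)\,\omega^j\bigr).
\end{equation}

\emph{Step 3: the average is almost critical.} Let $P$ be a variation pulled back from $N$. Each
$X'+\epsilon P$ is a product pair, so \eqref{eq:orthogonal} gives
\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\mathrm D\F_{X(t)}[P]
 =\frac{\mathrm d}{\mathrm d\epsilon}\Big|_{\epsilon=0}\mathrm D\F_{X'+\epsilon P}[J]=0 .
\]
Formula \eqref{eq:DF} contains no derivative of $P$. By \eqref{eq:t-derivatives} and
\eqref{eq:gaussian}, the second $t$-derivative of $\mathrm D\F_{X(t)}[P]$ is
$O_*(\delta\|P\|_{L^2(N)})$. The value at $t=1$ obeys the same bound by \eqref{eq:almost-critical}.
Taylor's formula now gives $|\mathrm D\F_{X'}[P]|\lesssim\delta\|P\|_{L^2(N)}$ uniformly in $P$, that is,
\[
 \|\Phi(X')\|_{L^2(N)}+\|w(X')-w_0\|_{L^2(N)}\lesssim\delta .
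\]
Taylor's formula for $\V(X(t))$ likewise gives $\V(X')=1+O_*(\delta)$. Add the constant $\log\V(X')$ to
the potential to obtain a product pair $X''$ of mass one. This leaves $\Phi$ unchanged and changes $w$
by $O_*(\delta)$, so by \eqref{eq:DF} it changes $\F$ by $O_*(\delta^2)$. The compact factor of $X''$
converges smoothly to $(g_N,f_N)$, and $\F(X'')=\W(X'')$. Proposition~\ref{prop:compact} therefore gives
\begin{equation}\label{eq:average-entropy}
 |\F(X')-\Theta_N|\lesssim\delta^{p_N}.
\end{equation}

\emph{Step 4: the trapezoid rule.} Let $\phi(t)=\F(X(t))$. We have $\phi'(0)=0$ by
\eqref{eq:orthogonal}. By \eqref{eq:gaussian}, the bounds \eqref{eq:almost-critical} and
\eqref{eq:t-derivatives} give $|\phi'(1)|\lesssim\delta^{3/2}$ and $|\phi'''|\lesssim\delta^{3/2}$. Hence
\[
 |\F(X)-\F(X')|\le\tfrac12|\phi'(0)+\phi'(1)|+\tfrac1{12}\sup|\phi'''|\lesssim\delta^{3/2}.
\]
With \eqref{eq:extension} and \eqref{eq:average-entropy}, this yields
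$E=\Theta_N-\W(g,f)\lesssim\delta^{3/2}+\delta^{p_N}\lesssim\delta^p$.
\end{proof}

\section{Propagation and continuation}\label{sec:continuation}

\subsection{Propagation of curvature bounds}
Theorem~\ref{thm:slice} assumes regularity up to height $5\ell$ and gives closeness to the cylinder up
to height $\ell/2$. After a fixed time the flow more than recovers this loss.

\begin{lemma}\label{lem:propagation}
Along the subsequence of Theorem~\ref{thm:slice}, for all large $i$ and all $s\in[s_i+8,s_i+10]$, the
set $\{f_s\le20\ell_i\}$ is regular at time $s$.
\end{lemma}
\begin{proof}
Put $U_i=\{f_{s_i}\le\ell_i/2\}$. Choose any $z_i\in U_i$ and the charts of Theorem~\ref{thm:slice}(b).
We claim that $g^{s_i}(t)\to|t|g_N+g_E$ in these charts, smoothly on compact subsets of
$\bar M\times[-1,0)$.

We use pseudolocality in the following form \cite[Theorem~10.3]{Per}, \cite{Lu}. If a ball $B(z,r)$ in
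a closed Ricci flow has $|\Rm|\le r^{-2}$ and volume at least $vr^n$ at some time, then
$|\Rm|(z,\cdot)\le(\epsilon r)^{-2}$ for a further time $(\epsilon r)^2$, where
$\epsilon=\epsilon(n,v)$. Suppose the convergence holds at a time $t_0\in[-1,0)$. The limit there is
isometric to $|t_0|\bar g$. So for some $\vartheta=\vartheta(N,d)\in(0,1)$, the curvature on each compact
set is eventually at most $C/|t_0|$ during $[t_0,(1-\vartheta)t_0]$, with $C$ independent of the set.
Shi's estimates with initial derivative bounds \cite[Chapter~3]{MT} give smooth subsequential limits on
this interval. They are complete Ricci flows of bounded curvature, and such flows are determined by
their initial metric~\cite{CZ06}. Thus the convergence extends to $(1-\vartheta)t_0$. Iteration proves
the claim.

Fix $s\in[s_i+8,s_i+10]$ and put $\eta=e^{s_i-s}\in[e^{-10},e^{-8}]$. After identifying points by
$\Xi_{s_i}^{-1}\circ\Xi_s$, we have $g^s(t)=\eta^{-1}g^{s_i}(\eta t)$ and $f_s=f^{s_i}(-\eta)$. The points
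$z_i$ were arbitrary and $K_0>2\max|\Rm_{g_N}|$. So for large $i$, uniformly in $s$, the claim shows that
$U_i$ is regular at time $s$ and that $\mathrm R\le C$ on $U_i\times[-1,-\eta]$.

It remains to show that $f_s>20\ell_i$ outside $U_i$. Write $f=f^{s_i}(t)$ and $\tau=|t|$. The first
inequality in \eqref{eq:harnack} gives $\sqrt\tau f\ge\ell_i/2-C$ on $\partial U_i\times[-1,-\eta]$.
Hence $\tau f\ge\sqrt\eta\,(\ell_i/2-C)$ on the whole parabolic boundary of
$(M\setminus U_i)\times[-1,-\eta]$. By the second inequality in \eqref{eq:harnack} and the maximum
principle,
\[
 f(-\eta)\ge\tfrac12\eta^{-1/2}\ell_i-C\ge\tfrac12e^4\ell_i-C>20\ell_i
 \quad\text{on }M\setminus U_i.\qedhere
\]
\end{proof}

\subsection{Integration at a fixed point}
\begin{lemma}\label{lem:integration}
For $k\ge0$ and $0<\theta<1$ there is $C_*$ with the following property. Let $\iota$ embed a
neighborhood of $\bar z\in\bar M$ into $M$, and put
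$\mathcal E(s):=[\iota^*(g_s,f_s)-(\bar g,\bar f)]_k(\bar z)$. Suppose that
$\{f_s\le\bar f(\bar z)+1\}$ is regular at each time $s$ of an interval $\mathcal I$, and that for some
$s_1\in\mathcal I$
\[
 B:=\mathcal E(s_1)+C_*e^{\bar f(\bar z)/2}\int_{\mathcal I}\D^\theta\dd s<\frac12 .
\]
Then $\mathcal E\le B$ on $\mathcal I$.
\end{lemma}
\begin{proof}
As long as $\mathcal E\le\frac12$, the point $\iota(\bar z)$ is regular, and the $C^k$ norms at $\bar z$
defined by $\iota^*g_s$ and by $\bar g$ are uniformly equivalent. So \eqref{eq:flow} and
Lemma~\ref{lem:velocity} give $|\mathcal E'|\le C_*e^{\bar f(\bar z)/2}\D^\theta$ almost everywhere.
Integrating from $s_1$ in either direction shows that $\mathcal E$ stays at most $B$, and so never
reaches $\frac12$.
\end{proof}

The integral in this lemma is controlled by the entropy. Let $\alpha>1$, and choose $\theta<1$ with
$\beta:=\theta(1+\alpha)/2-1>0$. Suppose that $E(s)\le(s+b)^{-\alpha}$ on $[s_1,s_2)$, where $s_1+b\ge1$.
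Then
\begin{equation}\label{eq:length}
 \int_{s_1}^{s_2}\D^\theta\dd s\le C(\beta)\,(s_1+b)^{-\beta}.
\end{equation}
Indeed, $E\ge0$ and $E'=-2\D^2$. By H\"older's inequality, the part of the interval where
$a\le s+b\le2a$ contributes at most $a^{1-\theta/2}a^{-\alpha\theta/2}=a^{-\beta}$. Now sum over dyadic
values of $a$.

\subsection{A barrier for the entropy}
\begin{proposition}\label{prop:decay}
Let $1<\alpha<p/(2-p)$. There is $b\in\R$ such that, for all large $s$, we have
$E(s)\le(s+b)^{-\alpha}$ and the set $\{f_s\le3\log s\}$ is regular at time $s$.
\end{proposition}
\begin{proof}
Note that $\alpha<3$. For numbers $A_i\ge1$, put $\Lambda_i(s):=s-\sigma_i+A_i$ and consider the
condition
\begin{equation}\label{eq:barrier}
 E(s)<\Lambda_i(s)^{-\alpha},\quad\text{and $\{f_s\le10\log\Lambda_i(s)\}$ is regular at time $s$.}
\end{equation}
If $A_i$ is any fixed constant, then \eqref{eq:barrier} holds on $[\sigma_i,\sigma_i+10]$ for large $i$,
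by Lemma~\ref{lem:moment}, \eqref{eq:tangent} and \ref{T1}. We may therefore let $A_i\to\infty$ so slowly
that this remains true. Let $S_i\ge\sigma_i+10$ be the supremum of those $S$ for which
\eqref{eq:barrier} holds on $[\sigma_i,S]$. It suffices to show that some $S_i$ is infinite. Suppose that
all are finite.

\emph{The flow stays near the cylinder.} By \eqref{eq:length},
$\int_{\sigma_i}^{S_i}\D^\theta\dd s\le CA_i^{-\beta}\to0$. Apply Lemma~\ref{lem:integration} on
$[\sigma_i,S_i)$ with $\iota=\iota_i$ and $s_1=\sigma_i$. By \eqref{eq:iota},
$\iota_i^*(g_{s_i},f_{s_i})\to(\bar g,\bar f)$ for every choice of $s_i\in[\sigma_i,S_i]$. So hypothesis
(i) of Theorem~\ref{thm:slice} holds at all these times.

\emph{Regularity persists.} Put $\delta_i=\Lambda_i(S_i+1)^{-1/2}$. By \eqref{eq:flow}, for large $i$
there is $s_i\in[S_i-9,S_i-8]$ with
\[
 \D(s_i)^2\le E(S_i-9)\le\Lambda_i(S_i-9)^{-\alpha}\le\delta_i^2 .
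\]
Also $5\ell_i\le10\log\Lambda_i(s_i)$, so Theorem~\ref{thm:slice} applies. Pass to its subsequence. Since
$20\ell_i=10\log\Lambda_i(S_i+1)$, Lemma~\ref{lem:propagation} gives the second part of
\eqref{eq:barrier} on $[S_i,S_i+1]$.

\emph{The entropy cannot touch the barrier.} By maximality, $E(S_i)=\Lambda^{-\alpha}$, where
$\Lambda=\Lambda_i(S_i)\to\infty$. Since $E$ lies below the barrier at earlier times,
\[
 2\D(S_i)^2=-E'(S_i)\le\alpha\Lambda^{-1-\alpha}.
\]
Apply Theorem~\ref{thm:slice} again, now at the times $S_i$ with $\delta_i=2\Lambda^{-(1+\alpha)/2}$.
Hypotheses (ii) and (iii) hold because $\alpha<3$. For each $p'<p$ we obtain
$\Lambda^{-\alpha}\le C\Lambda^{-p'(1+\alpha)/2}$ along a subsequence. But $\alpha<p/(2-p)$ means that
$\alpha<p(1+\alpha)/2$, so this is impossible when $p'$ is close to $p$.
\end{proof}

\section{Convergence in a fixed embedding}\label{sec:embedding}

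We obtain $\Psi$ as a limit of the tangent charts $\iota_i$, by integrating backward from the times
$\sigma_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k,\gamma,c$ as in the theorem, and note that $c<2$. As $\alpha\uparrow p/(2-p)$ and
$\theta\uparrow1$, the exponent $\beta=\theta(1+\alpha)/2-1$ tends to $(p-1)/(2-p)$. Choose $\alpha$ and
$\theta$ with $\beta>\gamma$. Proposition~\ref{prop:decay} and \eqref{eq:length} give
$\int_s^\infty\D^\theta\le Cs^{-\beta}$. Since $c<2\gamma$, there is $\bar s$ such that, for all
$s\ge\bar s$,
\[
 C_*e^{\bar f/2}\int_s^\infty\D^\theta\le e^{\bar f/2}(1+s)^{-\gamma}\le\frac14
 \quad\text{on }Q_s:=\{\bar f\le c\log s\},
\]
and $\{f_{s'}\le c\log s+1\}$ is regular at every time $s'\ge s$.

Fix $s\ge\bar s$. Apply Lemma~\ref{lem:integration} with $\mathcal I=[s,\infty)$, $\iota=\iota_i$ and
$s_1=\sigma_i$, for large $i$. By \eqref{eq:iota},
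\begin{equation}\label{eq:final}
 [\iota_i^*g_s-\bar g]_k+[\iota_i^*f_s-\bar f]_k\le e^{\bar f/2}(1+s)^{-\gamma}+o(1)
 \quad\text{uniformly on $Q_s$ as }i\to\infty .
\end{equation}
This holds for the full sequence $\iota_i$ and for every choice of $k,\gamma,c$.

Given a compact subset of $\bar M$ and an order $k$, choose one such $s$ for which the subset lies in the
interior of $Q_s$. By \eqref{eq:final}, the metrics $\iota_i^*g_s$ are uniformly positive and bounded in
$C^k$ there. Each $\iota_i$ is an isometry from this metric into the fixed closed manifold $(M,g_s)$, so
the maps $\iota_i$ are bounded in $C^{k+1}$. A diagonal subsequence therefore converges in
$C^\infty_{\rm loc}$ to a local diffeomorphism $\Psi:\bar M\to M$.

The map $\Psi$ is injective. If two points had the same image $z$, then by the inverse function theorem
the $\iota_i$-images of disjoint neighborhoods of them would both contain $z$ for large $i$, contrary to
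the injectivity of $\iota_i$. Thus $\Psi$ is an open embedding. Since $\mu$ is independent of time,
\eqref{eq:iota} gives $\Psi^*\mu=\lim\iota_i^*\mu=\bar\mu$. Passing to the limit in \eqref{eq:final} gives
\eqref{eq:main} for all $k,\gamma,c$ with this one embedding. Smooth convergence on compact sets follows
from \eqref{eq:main}.
\end{proof}

\appendix
\section{The inequality on the compact factor}\label{sec:compact}

We recall the definition of $p_N$ from~\cite{FLR,Li}. We then check that Simon's
reduction~\cite{Sim}, which was applied to closed shrinkers by Sun--Wang~\cite{SW}, preserves this
exponent.

Describe a pair of mass one on $N$ by $H=(h,\varrho)$, where its metric is $g=g_N+h$ and its measure is
$(1+\varrho)\mu_N$. Let $\mathcal S$ be the space of $H$ with $\Div_{g_N}h=0$ and
$\int\varrho\dd\mu_N=0$, and let $\Pi$ be the $L^2(\mu_N)$-orthogonal projection onto it. By
\eqref{eq:variation}, the gradient of $\W$ on $\mathcal S$ is
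\[
 \mathcal G(H)=\Pi\bigl((1+\varrho)\,g_Ng^{-1}\Phi\,g^{-1}g_N,\ w\bigr).
\]
The standard linearizations of $\Phi$ and $w$ give
$\mathrm D\mathcal G(0)H=(\frac12\mathcal L_Nh,-(2\Delta+1)\varrho)$ on $\mathcal S$, where
$\mathcal L_N=\Delta+2\Rm_{g_N}$. This operator is elliptic and self-adjoint. Since
$\lambda_1(N)>\frac12$, its kernel is $K_N\times\{0\}$, where $K_N=\ker\mathcal L_N\cap\ker\Div$.

For small $b\in K_N$, the analytic implicit function theorem in $C^{2,1/2}$ gives a unique small
$H_b\in\mathcal S$ whose kernel component is $(b,0)$ and for which $\mathcal G(H_b)$ lies in the kernel.
The \emph{reduced entropy} $e(b):=\W(H_b)$ is analytic, and $\mathcal G(H_b)=(\nabla e(b),0)$. By
\L ojasiewicz's gradient inequality~\cite{Loj}, there is $p_N\in(1,2]$ such that
\begin{equation}\label{eq:pN}
 |e(b)-\Theta_N|\le C|\nabla e(b)|^{p_N}\quad\text{for all small }b .
\end{equation}

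\begin{proposition}\label{prop:compact}
Let $p_N\in(1,2]$ satisfy \eqref{eq:pN}. Every pair $X$ of mass one on $N$ that is sufficiently close to
$(g_N,f_N)$ in $C^\infty$ satisfies, for every constant $w_0$,
\[
 |\W(X)-\Theta_N|\le C\bigl(\|\Phi(X)\|_{L^2}+\|w(X)-w_0\|_{L^2}\bigr)^{p_N}.
\]
\end{proposition}
\begin{proof}
By the slice theorem~\cite{Ebin}, after pulling back by a diffeomorphism near the identity we may assume
that $X$ is described by some $H\in\mathcal S$ that is small in $C^3$. As $\Pi$ annihilates constant
functions, $\epsilon:=\|\mathcal G(H)\|_{L^2}\le C(\|\Phi\|_{L^2}+\|w-w_0\|_{L^2})$. Before projection,
$\mathcal G$ is a smooth function of the $2$-jet of $H$. Hence
\[
 \|\mathcal G(H')-\mathcal G(H'')-\mathrm D\mathcal G(0)(H'-H'')\|_{L^2}
 \le o(1)\,\|H'-H''\|_{W^{2,2}}
\]
as $H',H''\to0$ in $C^2$. Let $(b,0)$ be the kernel component of $H$. Apply this estimate to $H$ and
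$H_b$, and project onto the orthogonal complement of the kernel. The elliptic estimate on that complement
gives $\|H-H_b\|_{W^{2,2}}\le C\epsilon$. It follows that $\|\mathcal G\|_{L^2}\le C\epsilon$ on the
segment from $H_b$ to $H$. Therefore $|\nabla e(b)|\le C\epsilon$ and $|\W(X)-e(b)|\le C\epsilon^2$, and
\eqref{eq:pN} completes the proof.
\end{proof}

\end{document}
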